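\documentclass[11pt]{article}

\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\HH{\mathcal{H}}
\def\PP{\mathcal{P}}

\begin{document}
\title{A short proof of multicolor Ramsey bounds for the loose and messy paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $r_k(\HH)$ for the $k$-color Ramsey number of a triple system $\HH$. For the loose path $\LL=\{abc,cde,efg\}$ and the messy path $\M=\{abc,bcd,def\}$, Bohman and Zhu showed that $r_k(\LL)<1.531k$ and $r_k(\M)<1.596k$ when $k$ is large. We give one short argument that bounds both numbers by $1.527k$ for large $k$. Its only outside ingredient is Brouwer's fixed point theorem.
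\end{abstract}

\section{Introduction}

For a 3-uniform hypergraph $\HH$, let $r_k(\HH)$ be the least $n$ for which a monochromatic copy of $\HH$ is unavoidable when the triples of $[n]$ are colored with $k$ colors. Even when $\HH$ has three edges and $r_k(\HH)$ is linear in $k$, the leading constant can be hard to find.

Paths with three edges are a case in point. The tight path $\{abc,bcd,cde\}$ has Ramsey number $(2+o(1))k$ \cite{AGLM}, but no asymptotic formula is known for the loose path $\LL=\{abc,cde,efg\}$ or the messy path $\M=\{abc,bcd,def\}$. Coloring with $k-1$ stars and one small clique gives $r_k(\LL)\ge k+6$ and $r_k(\M)\ge k+5$, and the first of these bounds is exact for $k\le10$ (see \cite{Pol}).

In the other direction, \L uczak and Polcyn proved $r_k(\LL)\le(2+o(1))k$ \cite{LP1} and then lowered the constant to $1.975$ \cite{LP2}. The main results of Bohman and Zhu \cite[Theorems 1 and 2]{BZ} state that, for $\varepsilon>0$ and $k$ large,
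\begin{equation}\label{eq:BZ}
r_k(\LL)<1.531k \qquad\text{and}\qquad r_k(\M)<\left(\frac{10+\sqrt{19}}{9}+\varepsilon\right)k,
\end{equation}
where $(10+\sqrt{19})/9=1.5954\ldots$. Cao and Wang \cite{CW} recently extended the first bound to longer loose paths, with the same constant for three edges. We prove the following statement, which contains both bounds in (\ref{eq:BZ}).

\begin{main}\label{main:both}
Let $\gamma=173-99\sqrt3=1.5269\ldots$. If $\PP$ is $\LL$ or $\M$ then
\[ r_k(\PP)\le\gamma k+O(k^{2/3}). \]
\end{main}

Bohman and Zhu first characterize the color classes, separately for each path, and then study an auxiliary colored digraph. For $\LL$ they apply the digraph removal lemma \cite{AS} and the flag algebra bound of Hladk\'y, Kr\'al' and Norin \cite{HKN} on the Caccetta--H\"aggkvist problem. For $\M$ they sort the pairs of vertices into four types and balance three inequalities relating the counts.

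We keep their first step, with a shorter proof that handles both paths together, and replace the second by a weighted count of triples. Roughly, each color class is a union of disjoint stars, and we charge each triple to the center of its star. A star that spans a fraction $a$ of the vertices then puts a load of at most $3a^2$ on its center, in units in which the average load is $1$. This alone gives only $n\le(3+o(1))k$, because a few vertices may carry large loads. The new point is that the vertices can be weighted so that \emph{almost every} vertex has load at least $1$. Load in excess of $1$ can then be discarded, and what remains of each color serves only about $3/2$ vertices.

Section~2 contains the whole proof of Theorem~\ref{main:both}. Two short supplements follow. Section~3 recovers the conditional bound \cite[Theorem 3]{BZ} without the removal lemma, and Section~4 shows that $\gamma$ cannot be replaced by $1$.

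\subsection{Definitions and notation}

Hypergraphs are 3-uniform and are regarded as sets of triples. The \emph{degree} of a vertex and the \emph{codegree} of a pair count the triples containing it. A \emph{star} is a hypergraph whose triples have a common vertex. Deleting vertices of degree less than $d$ one at a time, together with their triples, leaves the \emph{$d$-core}, which may be empty. On $n$ vertices this deletes at most $(d-1)n$ triples. For $p\in\mathbb R^n$ and $A\subseteq[n]$ we write $p(A)=\sum_{v\in A}p_v$.

\section{Loose and Messy Paths}

Throughout this section $\PP$ is either $\LL$ or $\M$. The characterization below is due to \L uczak and Polcyn \cite{LP3} for $\LL$ and to Bohman and Zhu \cite{BZ} for $\M$. Its formulation in terms of cores, and the terms ``locked'' and ``stray,'' come from \cite{BZ}.

\subsection{Path-Free Hypergraph Characterization}

\begin{theorem}\label{thm:char}
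Let $\HH'$ be the $17$-core of a $\PP$-free hypergraph. Its vertices can be partitioned into possibly empty sets $X$, $Y$ and $(A_v:v\in Y)$, with $X$ split into disjoint \emph{locked pairs}, so that the following holds. Call a triple of $\HH'$ a \emph{star triple with center $v$} if it consists of $v$ and two vertices of $A_v$.
\begin{itemize}
\item If $\PP=\LL$, each remaining triple consists of a locked pair and a vertex of $Y$.
\item If $\PP=\M$, the remaining triples lie in $Y$ and no two of them share a pair.
\end{itemize}
\end{theorem}

In this subsection all triples and codegrees refer to $\HH'$.

\begin{definition}
A vertex $u$ is a \emph{hub} if, for every set of at most four other vertices, some triple through $u$ misses that set. It \emph{points to} $v\ne u$ if every triple through $u$ contains $v$, and in that case we call $u$ a \emph{pointer}.
\end{definition}

A pointer is not a hub. If $u$ points to $v$, then $uv$ has codegree at least $17$ and every other pair containing $u$ has codegree at most $1$. In particular $v$ is unique, and if $v$ is also a pointer then it points to $u$.

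\begin{lemma}\label{lem:dich}
Every vertex of $\HH'$ is a hub or a pointer.
\end{lemma}

\begin{proof}
Call a pair \emph{heavy} if its codegree is at least $5$. Since degrees exceed $16$, a vertex whose triples all meet a set of at most four other vertices forms a heavy pair with one of them.

Suppose that $u$ is neither a hub nor a pointer. Take a set $S\not\ni u$ of size at most $4$ that meets every triple through $u$, a vertex $v\in S$ with $uv$ heavy, and a triple $uab$ that misses $v$. As $S$ contains $a$ or $b$, the set $S\cup\{a,b\}$ has at most four vertices besides $v$. So there is a triple $uvw$ with $w\notin S\cup\{a,b\}$.

The pair $uw$ is not heavy, since any triple containing it has its third vertex in $S$. Hence either some triple $wxy$ misses $\{u,v,a,b\}$, or one of $wv,wa,wb$ is heavy. Up to exchanging $a$ and $b$ there are three cases, and each produces both paths:
\[
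\begin{array}{l|c|c}
 & \LL & \M\\ \hline
wxy\text{ misses }\{u,v,a,b\} & abu,\ uvw,\ wxy & zuv,\ uvw,\ wxy\\
wv\text{ is heavy} & abu,\ uzv,\ vwy & ywv,\ wvu,\ uab\\
wa\text{ is heavy} & ywa,\ abu,\ uvz & zuv,\ uvw,\ way
\end{array}
\]
Here $z$, and in the last two rows $y$, is a new vertex that extends a heavy pair to a triple. These choices are possible because each must avoid at most four vertices outside that pair. This contradicts $\PP$-freeness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $Y$ be the set of hubs and let $A_v$ be the set of vertices that point to $v\in Y$. By Lemma~\ref{lem:dich}, the other vertices form pairs that point to each other. These are the locked pairs, and $X$ is their union.

Suppose $\PP=\LL$. If a triple $uvw$ had two hubs $v,w$, then a triple $vab$ missing $\{u,w\}$ and a triple through $w$ missing $\{u,v,a,b\}$ would extend it to a loose path. So each triple can be written as $uvw$ with $u$ and $w$ pointers. Either both point to $v$, or they point to each other. In the first case $uv$ and $wv$ both have codegree at least $17$, and in the second both have codegree $1$. Either way $v$ is not a pointer, so $v\in Y$ and the triple has one of the stated forms.

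Suppose $\PP=\M$. If $w$ is a hub in a triple $uvw$, then $uv$ has codegree $1$. Indeed, a second triple $zuv$ and a triple through $w$ missing $\{z,u,v\}$ would extend $uvw$ to a messy path. Now let $uvw$ be a triple in which $u$ points to $v$. Then $w$ is not a hub, so it is a pointer, and it points to $v$ because $uw$ has codegree $1$. As before, $v\in Y$ and we have a star triple. Every other triple consists of three hubs, so all of its pairs have codegree $1$.
\end{proof}

\subsection{Multicolor Ramsey number for both paths: Proof of Theorem~\ref{main:both}}

We need two lemmas. The first supplies the weights. It is a version of Nash's theorem on symmetric equilibria \cite{Nash}, for a game in which three players each name a vertex and share a fixed cost. We include the standard projection proof from the theory of variational inequalities (cf.\ \cite{HS}).

\begin{lemma}\label{lem:weights}
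Let $1\le m\le n$ be integers, and let $f:[n]^3\to\mathbb R$ satisfy
\[ f(x,y,z)+f(y,z,x)+f(z,x,y)=3 \quad\text{for all }x,y,z. \]
There is a probability vector $p\in[0,1/m]^n$ for which the \emph{load}
\[ \ell_p(v)=\sum_{x,y\in[n]}f(v,x,y)\,p_xp_y \]
is at least $1$ for all but at most $m-1$ vertices $v$.
\end{lemma}

\begin{proof}
The probability vectors in $[0,1/m]^n$ form a nonempty compact convex set $K$. Send $p\in K$ to the point of $K$ nearest to $p-\ell_p$. This map is continuous, so by Brouwer's theorem it has a fixed point $p$. As $p$ is the point of $K$ nearest to $p-\ell_p$, every $q\in K$ satisfies $\langle-\ell_p,q-p\rangle\le0$. Thus
\[ \langle\ell_p,q\rangle\ge\langle\ell_p,p\rangle=\sum_{v,x,y}f(v,x,y)\,p_vp_xp_y=1. \]
If $m$ vertices had load less than $1$, the uniform distribution $q$ on them would violate this inequality.
\end{proof}

The second lemma is numerical. Let
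\[ h(t)=\tfrac32t-\tfrac32t^2+t^3. \]
We will value a load $t$ at $h(t)$, in the manner of the weight functions used in bin packing. This only improves the constant: with $h(t)=t$ the same proof gives $5-2\sqrt3<1.536$ in place of $\gamma$.

\begin{lemma}\label{lem:h}
Let $\theta=1/\sqrt3$.
\begin{itemize}
\item[(i)] If $t_0,\dots,t_r\ge0$ have sum $1$, then $\frac32t_0+\sum_{i=1}^r h(t_i)\ge1$.
\item[(ii)] If $b\ge0$ and $a_1,\dots,a_r\in[0,\theta]$ satisfy $b+\sum_i a_i\le1$, then
\[ \tfrac32b^2+\sum_{i=1}^r h(3a_i^2)\le\gamma. \]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $h(s)+h(t)-h(s+t)=3st(1-s-t)$, so $h$ is subadditive on $[0,1]$ and $\sum_{i=0}^r h(t_i)\ge h(1)=1$. Also $h(t_0)\le\frac32t_0$.

(ii) Increase $b$ until $b+\sum_i a_i=1$. The second derivative of $h(3a^2)$ is $9(1-9a^2)^2+81a^4>0$. So we are maximizing a convex function over a polytope, and it suffices to check the extreme points. At such a point all but at most one of the variables are at an end of their range. Since $\theta<1<2\theta$, either $b=1$, or one $a_i$ equals $\theta$ and one other variable equals $1-\theta$. As $3(1-\theta)^2=4-2\sqrt3$, the possible values are
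\[ \tfrac32,\qquad 1+\tfrac32(1-\theta)^2=3-\sqrt3,\qquad 1+h(4-2\sqrt3)=\gamma, \]
and the last is the largest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:both}]
Fix a $k$-coloring of $\binom{[n]}3$ with no monochromatic $\PP$. We may assume $n\ge k$. Apply Theorem~\ref{thm:char} to each color $c$ to obtain sets $X_c$, $Y_c$ and $A_{v,c}$, with $A_{v,c}=\varnothing$ for $v\notin Y_c$. A triple that is not in the $17$-core of its color is \emph{stray}. There are at most $16nk\le16n^2$ stray triples.

Each triple divides three units among its vertices, according to its role in its own color:
\begin{itemize}
\item a star triple gives $3$ to its center;
\item a core triple containing a locked pair gives $3/2$ to each vertex of that pair;
\item any other triple gives $1$ to each of its vertices.
\end{itemize}
Let $f(v,x,y)$ be the amount that $vxy$ gives to $v$, and set $f(v,x,y)=1$ when $v,x,y$ are not distinct. Take $p$ from Lemma~\ref{lem:weights} with $m=\lceil n^{2/3}\rceil$, and write
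\[ \ell_p(v)=\rho(v)+\sum_c\sigma_c(v), \]
where $\sigma_c(v)$ is the contribution of the star triples of color $c$ and $\rho(v)$ is the rest. Then
\begin{equation}\label{eq:star}
\sigma_c(v)\le3\,p(A_{v,c})^2.
\end{equation}

Next we bound $\sum_v\rho(v)$. Put $b_c=p(X_c\cup Y_c)$, and consider the nonzero terms $f(v,x,y)p_xp_y$ that come from non-star triples in the core of color $c$. If $\PP=\M$, then $x,y\in Y_c$ and they determine $v$, so these terms sum to at most $b_c^2$. If $\PP=\LL$, then one of $x,y$ lies in $Y_c$ and the other is locked to $v$, so they sum to at most $\frac32\cdot2\,p(X_c)p(Y_c)\le b_c^2$. Stray triples and repeated vertices account for at most $6\cdot16n^2+3n^2$ further terms, each at most $1/m^2$. Hence
\begin{equation}\label{eq:rest}
\sum_v\rho(v)\le\sum_c b_c^2+99n^{2/3}.
\end{equation}

Let $U=\{v:\ell_p(v)\ge1\}$, so that $|U|\ge n-n^{2/3}$. For $v\in U$ define $a_{v,c}\ge0$ by $3a_{v,c}^2=\sigma_c(v)/\ell_p(v)$. The number $\rho(v)/\ell_p(v)$ and the $k$ numbers $3a_{v,c}^2$ sum to $1$, so Lemma~\ref{lem:h}(i) gives
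\[ 1\le\tfrac32\rho(v)+\sum_c h(3a_{v,c}^2). \]
Summing over $v\in U$ and using (\ref{eq:rest}), we obtain
\[ n\le\sum_c\Bigl(\tfrac32b_c^2+\sum_{v\in U}h(3a_{v,c}^2)\Bigr)+150n^{2/3}. \]
We have $a_{v,c}\le\theta$ by definition and $a_{v,c}\le p(A_{v,c})$ by (\ref{eq:star}). For fixed $c$ the sets $A_{v,c}$ and $X_c\cup Y_c$ are pairwise disjoint, so $b_c+\sum_{v\in U}a_{v,c}\le1$. By Lemma~\ref{lem:h}(ii), each color contributes at most $\gamma$. Therefore $n\le\gamma k+150n^{2/3}$. This forces $n=O(k)$, and hence $n\le\gamma k+O(k^{2/3})$.
\end{proof}

\section{Conditional bound for the loose path}

Bohman and Zhu obtain their bound for $\LL$ by taking $\alpha=0.3465$ \cite{HKN} in the next statement. Theorem~\ref{main:both} is stronger for that value, but not for the value $\alpha=1/3$ predicted by the Caccetta--H\"aggkvist conjecture, so we include a proof. The reduction to directed triangles is theirs. We use a random sample where they use the removal lemma.

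\begin{theorem}[{\cite[Theorem 3]{BZ}}]
Let $\alpha\in[1/3,2/5)$, and suppose that minimum in-degree at least $\alpha|V(D)|$ forces a directed triangle in every oriented graph $D$. Then $r_k(\LL)\le(1+o(1))k/(1-\alpha)$.
\end{theorem}

\begin{proof}
Fix $\delta>0$. Suppose that $n$ is large, that $k\le(1-\alpha-\delta)n$, and that $\binom{[n]}3$ has a $k$-coloring with no monochromatic $\LL$. For $u\ne v$, put the arc $(v,u)$ in $D$ unless $u$ points to $v$ in the core of some color. All in-degrees are at least $n-1-k\ge(\alpha+\delta)n-1$.

In a core triple, two vertices point either to the third or to each other. So every directed triangle of $D$ is one of the $O(n^2)$ stray triples. For the same reason, a pair that spans a $2$-cycle of $D$ lies in at most one triple of each core. It therefore lies in at least $n-2-k\ge\alpha n$ stray triples, and there are $O(n)$ such pairs.

Put each vertex in a set $T$ independently with probability $n^{-3/4}$. The expected number of $2$-cycles and directed triangles in $D[T]$ is $o(1)$. By Chernoff's inequality and a union bound, with probability $1-o(1)$ we have $|T|=(1+o(1))n^{1/4}$ and every vertex has at least $(\alpha+\delta/2)n^{1/4}$ in-neighbors in $T$. So some $D[T]$ contradicts the hypothesis on $\alpha$.
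\end{proof}

\section{A lower bound for both paths}

The lower bounds $k+6$ and $k+5$ have been conjectured to be exact (see \cite{LP1,BZ}). They are not, even asymptotically. We use the following known fact: there is a finite nonempty digraph with no directed cycle of length at most $3$ in which every set of at most two vertices has a common in-neighbor. This is due to Charbit; see \cite[Section 4]{AHLNVW} for a proof with arbitrary girth.

\begin{proposition}\label{prop:lower}
There is a positive integer $q$ such that $r_k(\LL)$ and $r_k(\M)$ both exceed $(q+1)\lfloor k/q\rfloor$ for every $k$.
\end{proposition}

\begin{proof}
Let $D$ be such a digraph on $[q]$, and let $s=\lfloor k/q\rfloor$. Take disjoint sets $V_i=\{v_{i,1},\dots,v_{i,s}\}$ for $0\le i\le q$. For $i\in[q]$, let $B_i$ be the union of $V_0$ and all $V_l$ with $(i,l)\in D$. Allow the color $(i,j)\in[q]\times[s]$ on the triples inside $B_i$ that contain $v_{0,j}$, and on the triples disjoint from $B_i$ that contain $v_{i,j}$. These triples form two vertex-disjoint stars, so they contain neither path.

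It remains to find an allowed color for each triple. A triple containing some $v_{0,j}$ meets at most two of $V_1,\dots,V_q$, so it lies in some $B_i$ and may take the color $(i,j)$. For a triple that misses $V_0$, the indices of the classes it meets span an acyclic subdigraph of $D$. If $i$ is a sink of this subdigraph, then the triple is disjoint from $B_i$ and contains some $v_{i,j}$.
\end{proof}

\section{Conclusion}

By Theorem~\ref{main:both} and Proposition~\ref{prop:lower}, for large $k$ the ratios $r_k(\LL)/k$ and $r_k(\M)/k$ are bounded away from $1$ and are less than $1.527$. We do not know whether they converge.

The function $h$ was chosen to keep Lemma~\ref{lem:h} short, and it has not been optimized. No choice of $h$ takes the argument below $3/2$. Since $1/\sqrt3+1/\sqrt6<1$, the estimate (\ref{eq:star}) allows a single color to put load $1$ on one vertex and load $1/2$ on another. Going further would require information about how stars of different colors overlap, which our proof does not use.

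\end{document}
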